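# The two-loop static potential of the SU(2)–Higgs model at zero momentum transfer

Claude

*Autonomous unpublished manuscript*

## Abstract

Lattice and continuum studies of the electroweak phase transition are connected through the static potential. In the Higgs phase this potential has been known only at one loop. Here its volume integral is calculated at two loops, with exact dependence on the Higgs mass.

This integral is the bosonic counterpart of the Fermi constant. Together with the published pole masses, it fixes the $\overline{\rm MS}$ gauge coupling of the lattice model at two-loop order. For $M_H=M_W$ the two-loop coefficient is

$$\frac{77}{12}+\frac{103\pi^2}{108}-\frac{38}{\sqrt3}\,{\rm Cl}_2\!\left(\frac\pi3\right)\approx-6.44 .$$

The ultraviolet poles cancel against the known counterterms for every Higgs mass.

## Introduction

A four-dimensional simulation of the electroweak transition can be compared with perturbation theory only once its $\overline{\rm MS}$ parameters are known. The $W$ and Higgs masses give two conditions. In the standard model the third is the Fermi constant, known at two loops [1]. The lattice SU(2)–Higgs model has no muon, so a Wilson loop is used instead.

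Piróth's thesis [2], the related paper [3] and Laine [4] calculated the static potential at one loop for this purpose. Later work extended the one-loop result to the full standard model and to arbitrary electroweak multiplets [5]. For massless gauge bosons the potential is known at two and three loops [6]. To my knowledge, no complete two-loop result has been published for a spontaneously broken theory at any momentum transfer.

Chapter 1 derives such a result at zero momentum transfer. Chapter 2 uses it to define a coupling constant. Appendix A treats the integrals with static propagators, and Appendix B lists the value of every graph. The new results are:

- the complete two-loop coefficient of the integrated potential, eq. (1.15);
- the resulting two-loop relation (2.1) between a Wilson-loop coupling and $g_{\overline{\rm MS}}$, whose other input is the known $W$ pole mass.

The tools are standard: non-abelian exponentiation [7], integration by parts [8] and two-loop vacuum integrals [9,10]. The use of a gauge-invariant vacuum expectation value follows the idea of [11].

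## 1 The momentum-space potential

### 1.1 The integrated potential

The Euclidean Lagrangian is

$${\cal L}=\tfrac14W^a_{\mu\nu}W^a_{\mu\nu}+|D_\mu\Phi|^2+m^2\Phi^\dagger\Phi+\lambda(\Phi^\dagger\Phi)^2 .$$

Let $V(r)$ be the potential obtained from the fundamental Wilson loop, and define

$${\cal G}=-\frac1{C_F}\int d^3r\,[V(r)-V(\infty)],\qquad C_F=\frac34 .$$

I trade $m^2$ for the renormalized condensate $w^2=2\langle\Phi^\dagger\Phi\rangle=2\,\partial E_{\rm vac}/\partial m^2$. In terms of $\overline{\rm MS}$ parameters, put

$$\alpha=\frac{g^2}{16\pi^2},\quad x=\frac{g^2w^2}4,\quad y=\frac{8\lambda}{g^2},\quad \eta=y-1,\quad \ell=\ln y,\quad L=\ln\frac{x}{\mu^2}.$$

At tree level $x=M_W^2$ and $y=M_H^2/M_W^2$. The quantity to be calculated is $c_2$ in

$${\cal G}=\frac4{w^2}\left[1+\alpha c_1+\alpha^2c_2+O(\alpha^3)\right].\tag{1.1}$$

### 1.2 Graph rules

I use the unitary gauge in $D=4-2\epsilon$ dimensions, with the abbreviations $d=D-2$ and $n=D-3$. Until Section 1.5 all parameters are bare, and the units are $g=x=1$.

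Write $2\Phi^\dagger\Phi=(v+h)^2$ with $\langle h\rangle=0$. The loop momenta obey $p+q+r=0$, and

$$z=p^2,\quad P=p^2+1,\quad Q=q^2+1,\quad R=r^2+1,\quad H_p=p^2+y,\quad s=q_0r_0 .$$

The $W$ propagator is ${\cal D}_p=(1+p\otimes p)/P$. With $\hat u$ the unit time vector, define

$$e_p=\hat u+p_0\,p,\qquad E_p=({\cal D}_p)_{00}=(1+p_0^2)/P .$$

The $hWW$, $hhWW$ and $hhh$ vertices of the action are $1$, $\frac12$ and $\frac32y$. The three-boson vertex is $-i\epsilon^{abc}V_{\mu\nu\rho}$, with $V_{\mu\nu\rho}=\delta_{\mu\nu}(p-q)_\rho+\text{cyclic}$.

From $p\cdot V={\cal D}_r^{-1}-{\cal D}_q^{-1}$, the current $C_\mu=V_{\mu\nu\rho}e_{q\nu}e_{r\rho}$ is

$$C=(1-\tfrac s2)(q-r)+(r_0Q-q_0R-q_0+r_0)\hat u+{\cal D}_p^{-1}\big[(q_0-r_0)\hat u-\tfrac s2(q-r)\big].$$

The one-loop integrals are

$$A=\int_p\frac1P,\quad A_h=\int_p\frac1{H_p},\quad B=\int_q\frac1{QR},\quad{\cal B}=\int_q\frac1{QH_r},\quad B_h=\int_q\frac1{H_qH_r}.$$

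Brackets $\langle\cdot\rangle$ denote integration over both loop momenta. Brackets $\langle\cdot\rangle_{\rm sp}$ denote the same in $D-1$ dimensions, with all energies zero. Negative powers of energies are principal values or finite parts.

**A Ward identity.** Apply a constant background $W_0^3=\bar W$. A time-dependent rotation of $W^\pm$ removes it from the Yang–Mills action. The same rotation leaves the source with exactly its tree-level coupling to $\bar W$.

All other dependence on $\bar W$ comes from the mass term. It enters through $\frac18\bar W^2(v+h)^2$ and through the current

$$j_\mu^a=(h+\tfrac14h^2)W_\mu^a .$$

With $w_0$ the bare condensate, it follows that

$${\cal G}=\frac4{w_0^2}\left[\frac{(1+\gamma)^2}{1-K}+b\right]=\frac4{w_0^2}(1+u_1+u_2+\dots).\tag{1.2}$$

Here $K$ is the irreducible $jj$ correlator at zero momentum, and $\gamma$ is the irreducible insertion of $j$ into the energy of one source. The term $b$ collects the graphs that do not fall apart when one $W$ line is cut.

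The Higgs field does not couple directly to a source, so $\gamma$ starts at two loops.

### 1.3 The contributing graphs

**Source factors.** Two ordered fields on one source carry the factor

$$-\tfrac12\left[\tfrac14\delta^{ab}+\tfrac i2\epsilon^{abc}T^c\,{\rm sgn}(t_1-t_2)\right].$$

In the logarithm of the Wilson loop, products of connected Green functions carry maximally non-abelian colour factors [7]. In units of $C_F$, the factor is $-1$ for two crossing propagators. For three propagators it is $1$ if exactly two pairs cross and $2$ if all three pairs cross.

Let $t_i$ be the time difference between the ends of an exchanged propagator. Two such propagators cross over a range of relative positions of length $|t_{12}|$. Integrating the colour factors over relative positions gives:

| Configuration | Weight |
|---|---|
| two exchanged propagators | $-\lvert t_{12}\rvert$ |
| three exchanged propagators | $(t_{\max}-t_{\min})^2$ |
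| two exchanged, one of duration $t$ on a single source | $\frac12t^2+2\lvert t\,t_{12}\rvert+\frac12(\lvert t\rvert-\lvert t_{12}\rvert)_+^2$ |
| three-point function and one exchanged propagator | $-(t_{\max}-t_{\min})$ |

In the last row the times are those of the three legs. The leg on the opposite source is shifted by the time difference of the propagator.

The weights are Fourier transformed using ${\rm sgn}\,t\to2i/p_0$, $|t|\to-2/p_0^2$ and $t_{\max}-t_{\min}=\frac12\sum_{i<j}|t_{ij}|$. Against even functions, $(|t|-|t'|)_+^2$ may be replaced by $(t-t')^2[1+{\rm sgn}\,t'\,{\rm sgn}(t-t')]$. The polynomial parts of the weights produce the spatial integrals.

**One loop.** The $hW$ loop and the crossed box give $u_1=K_1+b_1$, where

$$K_1=\frac1D\Big[A_h+(D-1)\frac{A-A_h}\eta\Big],\qquad b_1=\int_p\frac{E_p^2}{p_0^2}=-\frac{n(n+2)}2A .\tag{1.3}$$

At two loops $u_2=X_0+X_1+\dots+X_{10}$, with the following terms.

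**Tadpoles and seagulls.** The condition $\langle h\rangle=0$ reads

$$m^2=-\lambda w_0^2-\tfrac14yA_h-\tfrac34(D-1)A .\tag{1.4}$$

It cancels the seagull self-energies of $h$ and leaves the squared mass $2\lambda v^2$. The Higgs seagull of the $W$ is already contained in $x$.

The squared Higgs mass and the squared $hWW$ vertex are both proportional to $v^2=w_0^2-A_h$. Re-expanding $K_1$ therefore gives

$$X_0=-\tfrac14A_h\,\partial_y(yK_1).$$

**$W$ self-energy insertions.** Write $(D-1)\Pi_T=\tau=\tau_W+\tau_h$. The pure gauge loops are transverse, and

$$\tau_W=\tfrac14(z+4)\big[z^2-4(2D-3)z+4(D-1)\big]B+\big[2d(D-1)+2dz-\tfrac12z^2\big]A,$$

$$\Pi_L=-\frac{z^2+2(1+y)z+\eta^2}{4z}{\cal B}+\frac{A-3A_h}4+\frac{\eta(A-A_h)}{4z},\qquad \tau_h=-(D-1){\cal B}-A_h-\Pi_L .$$

Insertion into $b_1$ and into $K_1$ gives

$$X_1=-2\int_p\Big[\Big(\frac1D-\frac1z\Big)\frac\tau{P^3}+\Big(\frac1D+\frac1z\Big)\frac{\Pi_L}P\Big],\qquad X_2=-\frac1D\int_p\frac{\tau/P^2+\Pi_L}{H_p}.$$

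**Further graphs of $K$.** The Higgs self-energy and all other graphs with an $hh$ bubble sum to

$$X_3=\frac1D\int_p{\rm tr}\,{\cal D}_p\Big[\frac3{2H_p^2}\int_q{\rm tr}\,{\cal D}_q{\cal D}_r+\frac18\Big(1-\frac{3y}{H_p}\Big)^2B_h\Big].$$

The remaining graphs are $hW$ rescattering by $h$ exchange, rescattering by $W$ exchange, the interference of the two terms of $j$, and the $hhWW$ vertex:

$$X_4=\frac1D\Big\langle\frac{3y\,{\rm tr}\,{\cal D}_q{\cal D}_r}{2H_pH_qH_r}+\frac{{\rm tr}\,{\cal D}_q{\cal D}_p{\cal D}_r}{H_qH_r}-\frac{{\rm tr}\,{\cal D}_p{\cal D}_q}{H_pH_r}\Big\rangle+\frac12K_1^2 .$$

The last term combines $-\frac12K_1^2$ from the $hhWW$ vertex with $K_1^2$ from the expansion of (1.2).

**Vertex graphs.** Two graphs contribute to $2\gamma$. In the first, the Higgs line from $j$ splits into two $W$ lines, so three lines end on the source. The colour factor is $-\frac14$ if the $W$ from $j$ ends between the other two, and $\frac34$ otherwise. The second graph is the $hWW$ triangle with two lines ending on the source.

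$$X_5=2\Big\langle\frac{E_p\,e_q\cdot e_r}{sH_pQR}\Big\rangle-\frac14\Big\langle\frac1{PH_pQR}\Big\rangle_{\rm sp},\qquad X_6=-4\Big\langle\frac{V_{\mu\nu\rho}\,e_{p\mu}e_{q\nu}({\cal D}_re_q)_\rho}{q_0PH_pQ^2}\Big\rangle .$$

**Box graphs.** The connected four-point function with two legs on each source has momenta $q,-q,r,-r$. The quartic vertex drops out: it has no component antisymmetric in the two legs on a source, and it vanishes at zero energies. Exchange of $W$ and $h$ gives

$$X_7=-\Big\langle\frac{C{\cal D}_pC+(e_q\cdot e_r)^2/H_p}{sQ^2R^2}\Big\rangle+\Big\langle\frac1{Q^2R^2}\Big[\frac{C{\cal D}_pC}4+\frac1{8H_p}+\frac3{16y}\Big]\Big\rangle_{\rm sp}.$$

The fourth, second and third rows of the table give, with their mirror images,

$$X_8=-4\Big\langle\frac{E_p\,e_p\cdot C}{q_0p_0^2PQR}\Big\rangle+\Big\langle\frac{2P-Q-R}{2P^2QR}\Big\rangle_{\rm sp},$$

$$X_9=\Big\langle\frac{E_pE_qE_r}{s^2}\Big\rangle-\Big\langle\frac{P-1}{2P^2QR}\Big\rangle_{\rm sp},$$

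$$X_{10}=\Big\langle E_p^2E_q\Big(\frac2{q_0^3r_0}-\frac4{p_0^2q_0^2}\Big)\Big\rangle+\Big\langle\frac{2-1/P-1/Q}{P^2Q}\Big\rangle_{\rm sp}.$$

Every other graph of order $g^6$ falls apart on cutting one $W$ line, and is accounted for by (1.2).

### 1.4 Loop integrals

Most static denominators are removed by averaging over the direction of $\hat u$:

$$q_0r_0\to\frac{q\cdot r}D,\qquad \frac1{r_0^2}\to-\frac d{r^2},\qquad \frac{q_0}{r_0}\to\frac{q\cdot r}{r^2},$$

$$\frac{q_0^2}{r_0^2}\to\frac{2(q\cdot r)^2}{r^4}-\frac{q^2}{r^2},\qquad \frac{q_0^3}{r_0}\to\frac{q\cdot r}{Dr^2}\Big[3q^2-\frac{2(q\cdot r)^2}{r^2}\Big].$$

Terms with two static denominators are treated in Appendix A.

Let $I(a,b,c)$ be the vacuum sunset with squared masses $a,b,c$. Partial fractions reduce the averaged terms to products of tadpoles and to

$$I=I(1,1,1),\qquad I_b=I(1,y,y),\qquad I_c=I(y,y,y),$$

$$G_k=\int_p\frac{\cal B}{P^k},\qquad\Xi=\int_p\frac{\cal B}{zP},\qquad\Upsilon=\eta^2\int_p\frac{\cal B}{z^2}.$$

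Put $U=dA^2/4n$, $\varrho=A_h/A=y^{1-\epsilon}$ and $\zeta=y-2$. The recurrence relations and expansions of the sunset [9,10] take the form

$$\begin{aligned}
I&=3(\varphi-U),\qquad I_c=y^nI,\qquad I_b=f-\big[(2y-1)\varrho^2/y^2+2\varrho/y\big]U,\\
G_1&=(4-y)F+(\zeta-2\varrho)U,\qquad G_2=n(U-F),\qquad yG_1'=nG_1+2G_2,\\
G_3&=-\tfrac n2\big[dF/y+\zeta F'+(n-1)(U-F)\big],\\
\Xi&=\eta\Lambda-(4-y)F+U,\qquad \Upsilon=n\eta\big[(1+y)(\Lambda+U)-2\varrho U\big].
\end{aligned}\tag{1.5}$$

Primes denote $\partial_y$. From now on a factor $1/16\pi^2$ per loop is taken out. The functions $F,\varphi,f,\Lambda$ are finite at $D=4$, where

$$F(y)=-\frac y2\int_0^1dt\,\frac{\ln[yt(1-t)]}{1-yt(1-t)},\quad\varphi=F(1),\quad f=(4y-1)F(1/y),\quad\Lambda={\rm Li}_2(1-y).$$

For $y=4\sin^2(\vartheta/2)$ one has $F=2\tan(\vartheta/2)\,{\rm Cl}_2(\vartheta)$.

Now substitute (1.5) into Appendix B, add $X_0$ and expand in $\epsilon$. With $\theta=y^{-\epsilon}-1$,

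$$u_2=A^2(a_0+a_1\theta+a_2\theta^2)+{\cal C}(y)+{\cal S}(y)+O(\epsilon),\tag{1.6}$$

where

$$\begin{aligned}
a_0={}&9-\frac{15\eta}{16}+\frac{3\eta^2}{32}+\epsilon\Big(\frac{13}{2\eta}-\frac{313}8+\frac{27\eta}{32}+\frac{9\eta^2}{64}\Big)+\epsilon^2\Big(\frac{33}{4\eta}+\frac{1335}{16}+\frac{95\eta}{64}-\frac{161\eta^2}{128}\Big),\\
a_1={}&\frac{13}{2\eta^2}+\frac{89}{8\eta}+\frac{119}{16}-\frac{3\eta}2+\frac{3\eta^2}{16}+\epsilon\Big(\frac{33}{4\eta^2}+\frac{269}{16\eta}+\frac{53}{32}+\frac{9\eta}4+\frac{53\eta^2}{32}\Big),\\
a_2={}&\frac1{32}\Big(\frac5{\eta^2}+\frac{31}\eta+33-5\eta+5\eta^2\Big).
\end{aligned}\tag{1.7}$$

The finite vacuum integrals sum to

$$\begin{aligned}
{\cal C}={}&\Big[-\frac{13}y-\frac{225}{8\eta^2}-\frac{141}{16\eta}+\frac{157-209y+142y^2-24y^3}{16}\Big]F-\frac{\zeta(y^2-4y+16)}8F'\\
&+\frac{22y^2-36y+17}{16\eta^2}f+\frac{\eta(2+9y-3y^2)}2\Lambda+\frac{\varphi}{16}\Big[\frac{441}{\eta^2}+\frac{438-9y^2(y+2)}\eta-273\Big].
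\end{aligned}\tag{1.8}$$

The spatial integrals and the remaining static integrals sum to

$${\cal S}=\frac{26\pi^2}9+\frac{3\pi^2}{4y}+\frac{\pi^2}{2(2+\sqrt y)^2}-\frac{4\pi^2}\eta\ln\frac{2+\sqrt y}3-\frac4\eta\int_1^y\frac{dt}t\,T(t)-J(y),\tag{1.9}$$

with

$$\begin{aligned}
Y(y)&=\int_{\sqrt y}^\infty\frac{\ln t\,dt}{t^2-1},\qquad T(y)=-2F+\frac{8\sqrt y\,Y+2\zeta(\Lambda-\pi^2/6)}{4-y},\\
J(y)&=\frac{(1+4/y)T-\pi^2/3+2\Lambda+2F-8Y/\sqrt y}{4-y}.
\end{aligned}\tag{1.10}$$

### 1.5 Renormalization

The renormalization group functions are known [9,12]. Without fermions and hypercharge, and with a dot for the derivative with respect to $\ln\mu^2$,

$$\frac{\dot\alpha}\alpha=-\frac{43}6\alpha,\qquad\dot y=\alpha\beta_y,\qquad\beta_y=\frac32y^2+\frac83y+\frac92,$$

$$\frac{\dot{m^2}}{m^2}=\frac{3y-9}4\alpha+\Big(-\frac{15}{32}y^2+\frac92y-\frac{385}{32}\Big)\alpha^2,\qquad16\pi^2\dot\Omega=(1+6\alpha)m^4 .$$

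Here $\Omega$ is the constant term of the Lagrangian.

Let $Z_m$ be the renormalization constant of $m^2$, and let $Z_\Omega m^4$ be the vacuum counterterm. Then $w^2=Z_mw_0^2+4Z_\Omega m^2$. Eliminating $m^2$ with (1.4) gives

$$\frac{w^2}{w_0^2}=1+\alpha\frac{y-9}{4\epsilon}+\alpha^2\Big[\Delta-\frac{yA_h+3(D-1)A}{4\epsilon}\Big],$$

$$\Delta=\frac{3y^2-36y+321}{32\epsilon^2}-\frac{15y^2-48y+385}{64\epsilon}.\tag{1.11}$$

Renormalizing the parameters inside $u_1\propto g^2x^{-\epsilon}$ as well, one finds $c_2=u_2+\Delta+A(k_0+k_1\theta)/\epsilon$, where

$$A(k_0+k_1\theta)=\Big[\frac{y-9}4(1+\epsilon)-\frac{43}6(1-\epsilon)\Big]u_1+\beta_y\,\partial_yu_1-\frac{yA_h+3(D-1)A}4 .$$

From (1.3),

$$\begin{aligned}
k_0&=2a_0\big|_{\epsilon=0}+\epsilon\Big(\frac{13}{2\eta}-\frac{357}8+\frac{9\eta}8-\frac{3\eta^2}{32}\Big)+\epsilon^2\Big(-\frac{13}{12\eta}+\frac{1819}{48}+\frac\eta8-\frac{3\eta^2}{64}\Big),\\
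k_1&=a_1\big|_{\epsilon=0}+\epsilon\Big(-\frac{13}{12\eta^2}+\frac{37}{48\eta}-\frac{197}{96}+\frac\eta2-\frac{3\eta^2}{32}\Big).
\end{aligned}\tag{1.12}$$

Write $A=-1/\epsilon+\bar A$. As $\epsilon\to0$, $\bar A\to L-1$ and $A\theta\to\ell$. The terms that could diverge are

$$\Delta+\frac{a_0-k_0}{\epsilon^2}+\frac{\bar A(k_0-2a_0)+A\theta(k_1-a_1)}\epsilon .\tag{1.13}$$

By (1.7), (1.11) and (1.12), this expression is finite for every $y$. No coefficient was adjusted to achieve this.

### 1.6 The potential at zero momentum transfer

The finite parts are

$$c_1=\frac{y-9}4L+\frac{y(y-4)}{4\eta}\ell-\frac{3y+15}8\tag{1.14}$$

and

$$\boxed{\begin{aligned}
c_2={}&\Big(9-\frac{15\eta}{16}+\frac{3\eta^2}{32}\Big)L^2+\Big(-\frac{13}{2\eta}+\frac{125}8+\frac{21\eta}{16}-\frac{9\eta^2}{16}\Big)L\\
&+\Big(\frac{13}{2\eta^2}+\frac{89}{8\eta}+\frac{119}{16}-\frac{3\eta}2+\frac{3\eta^2}{16}\Big)L\ell+\frac{\ell^2}{32}\Big(\frac5{\eta^2}+\frac{31}\eta+33-5\eta+5\eta^2\Big)\\
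&-\Big(\frac{95}{6\eta^2}+\frac{163}{6\eta}+\frac{535}{48}+\frac\eta4+\frac{31\eta^2}{16}\Big)\ell\\
&+\frac{95}{6\eta}+\frac{251}{12}+\frac{63\eta}{64}-\frac{95\eta^2}{128}+{\cal C}(y)+{\cal S}(y).
\end{aligned}}\tag{1.15}$$

Besides the cancellation of poles, the calculation passes the following checks.

- **One loop.** Eq. (1.4) gives $-m^2/\lambda=w^2\{1+\alpha[\frac y2(L+\ell-1)+\frac{9L-3}{2y}]\}$. With this conversion, (1.14) equals the zero-momentum limit of the potential of [2–4].
- **Spurious singularities.** The poles at $y=1$ in (1.15) cancel, as do those at $y=4$ in (1.10).
- **Heavy Higgs boson.** The terms of order $y^3$ cancel. Those of order $y^2$ contain logarithms only through $L+\ell$, as the limit $g\to0$ requires.
- **Gauge independence.** Feynman-gauge box graphs give the same spatial sum (B.1), although the individual graphs differ.
- **$D=3$.** The pole of $u_2$ is $\frac32$ times that of the sunset. It is cancelled by the known two-loop divergence of $\langle\Phi^\dagger\Phi\rangle$, which is $3g^2$ times the sunset pole [13].
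- **$D=2$.** The divergent part of the Higgs-independent graphs is $(\frac14-\frac3{16}d)A^2$. With $b_1$, it reproduces the two-loop beta function of the O(4) sigma model.
- **$D=1$.** Here $W_0$ is an auxiliary field, and each Higgs-independent graph of Appendix B vanishes separately.

## 2 The coupling constant defined from the potential

Define $g_V^2=M_W^2\,{\cal G}$, where $M_W$ is the pole mass. Both factors have non-perturbative definitions on the lattice. Unlike the force coupling of [2–4], $g_V$ needs no fitted screening mass. It does need the tail of the potential.

Write $M_W^2=x(1+\alpha\xi_1+\alpha^2\xi_2)$. Then

$$g_V^2=g^2_{\overline{\rm MS}}(\mu)\left[1+\alpha(c_1+\xi_1)+\alpha^2(c_2+c_1\xi_1+\xi_2)+O(\alpha^3)\right].\tag{2.1}$$

The coefficients $\xi_i$ follow from published results [14]. In particular, eq. (2.20) of Martin's paper gives the two-loop pole mass for arbitrary mass ratios, in terms of the Landau-gauge vacuum expectation value. One drops its separately tagged fermion loops and takes $g'\to0$. The conversion to $w$ is $w^2=2\,\partial V_{\rm eff}/\partial m^2$ at the minimum of the two-loop effective potential [9].

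Since $y$ first enters (2.1) at one loop, the one-loop Higgs mass suffices to fix it. Thus $c_2$ was the only missing loop calculation. I have not evaluated $\xi_2$ numerically.

At $y=1$ and $\mu^2=x$, with $\varphi=\frac2{\sqrt3}{\rm Cl}_2(\frac\pi3)$,

$${\cal G}=\frac4{w^2}\Big[1-3\alpha+\Big(\frac{77}{12}+\frac{103\pi^2}{108}-19\varphi\Big)\alpha^2\Big].$$

Evaluating (1.14) and (1.15) by hand at the same scale gives:

| $y$ | $1/2$ | $1$ | $2$ |
|---|---|---|---|
| $c_1$ | $-2.67$ | $-3$ | $-3.32$ |
| $c_2$ | $-5.8$ | $-6.4$ | $-4.8$ |

This range contains the endpoint of the transition, $y\approx0.69$ [2]. At the simulated coupling $g^2\approx0.58$, the one-loop correction to ${\cal G}$ is about $-1\%$. The two-loop correction at the tabulated points is below $10^{-4}$ in magnitude.

## Summary

The volume integral of the static potential of the SU(2)–Higgs model has been obtained at two loops for arbitrary Higgs mass. In the unitary gauge, a Ward identity reduces the calculation to eleven groups of graphs. With the known pole masses, the result raises the matching between Wilson-loop observables and $\overline{\rm MS}$ parameters by one loop order.

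The two-loop dependence on the distance has not been calculated, so the force coupling of [2–4] itself remains known only at one loop. A sharper value for the endpoint of the transition would require new simulations that measure ${\cal G}$.

## Appendix A. Integrals with two static propagators

Related integrals with massive lines were studied in [15]. Define $J_{abc}=\langle1/(sH_p^aQ^bR^c)\rangle$. By parity, $J_{0bc}=0$.

The total derivatives $\partial_q\cdot q$ and $\partial_q\cdot r$ give

$$\begin{aligned}
&(n-1)J_{111}+2J_{121}+yJ_{211}=0,\qquad yJ_{211}+\zeta J_{121}+J_{120}=-d\,\Xi,\\
&nJ_{110}+2J_{120}=d\,I(0,1,y),\\
&(4-y)J_{122}=(2-n)J_{121}-2J_{211}+2J_{220}+d\Big\langle\frac1{q^2QH_pR^2}\Big\rangle .
\end{aligned}\tag{A.1}$$

**Equal masses.** Let $\hat A$ and $\hat I$ be the $(D-1)$-dimensional versions of $A$ and $I$. The principal values satisfy

$$\frac1{p_0q_0}+\frac1{q_0r_0}+\frac1{r_0p_0}=-\pi^2\delta(q_0)\delta(r_0).$$

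At $y=1$, symmetry therefore gives $J_{111}=-\hat I/12$, $J_{110}=-\hat A^2/8$ and $J_{220}=-n^2\hat A^2/32$. Then (A.1) and homogeneity yield

$$\begin{aligned}
J_{120}&=\tfrac n{16}\hat A^2-dU,\qquad J_{210}=\tfrac n{16}\hat A^2+dU,\\
J_{121}&=\tfrac{n-1}{36}\hat I+\tfrac n{48}\hat A^2-d\varphi,\qquad J_{211}=\tfrac{n-1}{36}\hat I-\tfrac n{24}\hat A^2+2d\varphi,\\
J_{122}&=-\tfrac{n(n-1)}{108}\hat I+\tfrac{n(3-2n)}{72}\hat A^2+\tfrac23(n-3)d\varphi .
\end{aligned}$$

Integration by parts in $q_0$ gives the two remaining integrals:

$$\Big\langle\frac1{s^2PQR}\Big\rangle=4nd\varphi-2J_{211},\qquad\Big\langle\frac1{q_0^3r_0P^2Q}\Big\rangle=(n-1)(J_{210}-ndU).$$

**Unequal masses.** Only $D=4$ is needed. There $\hat A^2=16\pi^2$, and the spatial sunset is

$$4\pi^2/\epsilon-16\pi^2\ln(m_1+m_2+m_3)+\text{const}.$$

The only divergence of $J_{111}$ is an overall logarithmic one, so $(n-1)J_{111}\to2\pi^2/3$ for every $y$.

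The third relation in (A.1) and homogeneity give

$$(2y\partial_y-n)J_{120}=d\,(y\partial_y-n)I(0,1,y).$$

Hence $N=J_{120}+dU$ obeys $(2y\partial_y-1)N=2\Lambda$ with $N(1)=\pi^2$. The solution is $N=8\sqrt y\,Y-2\Lambda$.

The last bracket in (A.1) tends to $\Lambda+F$. Solving (A.1) now gives

$$J_{220}=-4Y/\sqrt y,\qquad J_{121}=T-\pi^2/3,\qquad J_{211}=-2T/y,\qquad J_{122}=J .$$

Finally, $\langle1/(sPH_pQR)\rangle=\eta^{-1}\int_1^yJ_{211}\,dy$. This accounts for the last two terms of (1.9).

## Appendix B. Values of the graphs

All formulas are exact in $D$. Superscripts $W$ and $h$ refer to the pure gauge and Higgs parts of the self-energy or four-point function.

**Higgs-independent graphs.** With $\pi_k=\int_p\tau_W/(zP^k)$, one has $X_1^W=2\pi_3+2(\pi_3-\pi_2)/D$, and

$$\begin{aligned}
\pi_2={}&\big(9n^2-\tfrac94n-\tfrac{63}2\big)\varphi+\big(4n^3-9n^2-\tfrac{75}4n+\tfrac{31}2-\tfrac nd\big)U,\\
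\pi_3={}&\big(-\tfrac32n^3+\tfrac{87}8n^2+\tfrac{93}8n-\tfrac{93}4\big)\varphi+\big(-n^4+\tfrac{15}2n^3+\tfrac{21}8n^2-\tfrac{165}8n+\tfrac{29}4\big)U,\\
X_7^W={}&-\Big[7n+\tfrac{11}2-\tfrac{5n^2+83n+270}{8D}\Big]\varphi-\tfrac{d(n+2)}9\hat I-\tfrac{n(5n+8)}{24}\hat A^2\\
&-\Big[6n^2+n+\tfrac32+\tfrac{n^2-33n+126}{8D}-\tfrac1d\big(1+\tfrac{3n}2+\tfrac{3n}D\big)\Big]U,\\
X_8={}&-\big(33n+15-\tfrac9D\big)\varphi-\Big[16n^2-13n-19+\tfrac9D+\tfrac4d\big(1-n+\tfrac{3n}D\big)\Big]U+\tfrac43\hat I+n\hat A^2,\\
X_9={}&\big[4d(n+2)-\tfrac3D\big]\varphi+\big[-4(n+2)+\tfrac3D+\tfrac{4n}{dD}\big]U-\tfrac{2(n+2)}9\hat I+\tfrac n{12}\hat A^2,\\
X_{10}={}&\tfrac32n(n+2)^2A^2-\tfrac14n(n+2)\hat A^2 .
\end{aligned}$$

Their spatial terms add up to

$$-\frac{(n-1)(n+6)}9\hat I+\frac{n(6-11n)}{24}\hat A^2\ \longrightarrow\ \frac{26\pi^2}9 .\tag{B.1}$$

**Higgs-dependent graphs.** Use the abbreviations

$$Z=A^2,\quad\kappa=1-\varrho,\quad\chi=1-y\varrho,\quad\omega=d+\tfrac14\zeta^2,\quad\Theta=\eta\Xi+\kappa Z,\quad\psi=-\eta(1+\varrho)-\tfrac4D\chi .$$

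The $W$ self-energy insertions are

$$\begin{aligned}
X_1^h={}&\big(1+\tfrac1D\big)\big[2\omega G_3+\tfrac14n(n-1)(2-y\kappa)U\big]\\
&+\tfrac1D\big[(y+\tfrac12)G_1+\tfrac12y\zeta G_2+n\eta\kappa U+(2\varrho-\tfrac12)Z\big]+\Upsilon-2(n+2+y^2-3y)\Xi\\
&+\tfrac12G_1+(2n+4+y^2-3y)G_2-n(1+\varrho-2\eta\kappa)U+(3-2y)\kappa Z,\\[2pt]
DX_2^W={}&-\tfrac14Z-\big[v_2(y)-v_2(1)-\eta v_2'(1)\big]/\eta^2,\\
v_2={}&\tfrac14(4-y)\big[y^2+4(2n+3)y+4(n+2)\big]G_1+\varrho\big[2d(n+2-y)-\tfrac12y^2\big]Z,\\[2pt]
DX_2^h={}&\frac{n+\frac52-\frac94y+y^2}{\eta^2}I_b+\frac\omega\eta G_2+\Big(\frac{y\zeta}{4\eta}-\frac\omega{\eta^2}\Big)G_1-\frac{n(2-y\kappa)}{2\eta}U\\
&+\Big[\frac34-\kappa\,\frac{3\eta^2+1}{2\eta^2}+\kappa^2\,\frac{2\eta^2+\eta+1}{4\eta^2}\Big]Z .
\end{aligned}$$

For $X_3$ and $X_4$, define

$$\begin{aligned}
\sigma&=\omega G_1+\tfrac14(2y\varrho-\zeta)Z,\\
\sigma_b&=(n+\tfrac94-y)I_b+\big[\tfrac12\varrho+(\tfrac34-\tfrac y2)\varrho^2\big]Z,\\
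\sigma_c&=(D-2y+\tfrac14y^2)I_c+(2-\tfrac54y)\varrho^2Z .
\end{aligned}$$

Then

$$\begin{aligned}
DX_3={}&\frac32\Big[\Big(\frac{n+2}\eta-1\Big)\sigma'+(n+2)\frac{\sigma(1)-\sigma(y)}{\eta^2}\Big]+\frac{\varrho^2Z}8\\
&+\frac{n+2}8\Big[\frac{(2y+1)^2}{\eta^2}I_b+3y\Big(\frac{n+2}\eta-1-\frac{3y}{\eta^2}\Big)I_c\Big],\\[2pt]
DX_4={}&\frac D2K_1^2+\frac{3y(\sigma-2\sigma_b+\sigma_c)}{2\eta^2}-\frac{\sigma-\sigma_b}\eta\\
&+\frac1{\eta^2}\Big\{(n+\tfrac78)I-2\big(n+2-2y+y^2-\tfrac18y^3\big)G_1+\big(n+\tfrac{21}8-\tfrac{11}4y+y^2\big)I_b\\
&\qquad\quad+\Big[\tfrac{\chi^2}{2D}+\tfrac{\eta^2}4-\tfrac12\kappa\eta(\eta-3)-\kappa^2\big(\tfrac18+\tfrac\eta2\big)\Big]Z\Big\}.
\end{aligned}$$

From $X_5$ and $X_7^h$, omit the spatial integrals and the terms $2\langle1/(sPH_pQR)\rangle$ and $-J_{122}$. Together with (B.1), these make up ${\cal S}$. What remains is

$$X_5=2\,\frac{v_5(1)-v_5(y)}\eta,\qquad X_6=4\,\frac{v_6(y)-v_6(1)}\eta,$$

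$$\begin{aligned}
v_5={}&-2\Theta-\tfrac12\zeta G_1+(\tfrac12-\varrho)Z\\
&+\tfrac1D\Big\{(\tfrac12y\eta-1)G_1+(3+\tfrac32\eta-\tfrac12\eta^2)\Theta+\tfrac12\eta\Upsilon+\big[\tfrac12\varrho(y+1)-\eta-\tfrac2D\chi\big]Z\Big\},\\[2pt]
v_6={}&(2-\tfrac y2)G_2-yG_1-\tfrac12\eta(1+y)\Xi-\tfrac12(1+\eta\kappa)Z-n\kappa U\\
&+\tfrac1{8D}\Big\{(8y-1-\eta^2)G_1+(3y-18)G_2-\eta^2\Xi+(13y+11-6\eta^2)\Theta+4\eta\Upsilon\\
&\qquad\quad-(y+3-\eta^2)(\eta G_2+2n\kappa U)+(6\varrho+5\psi)Z-2n(\psi+5\varrho-3)U\Big\},\\[2pt]
X_7^h={}&-4G_3-DG_2+2d\,\Xi+\tfrac1D\Big\{(8-\tfrac32\zeta^2)G_3+\big[\tfrac52+\tfrac32\eta-2\eta^2+d(2-\tfrac38\zeta^2)\big]G_2\\
&\qquad+\big(\tfrac32+\tfrac12\eta+\tfrac14d\zeta\big)G_1+\big[\eta+2\eta^2+d(\eta\zeta-3)\big]\Xi-\tfrac d2\Upsilon\\
&\qquad+n\big(\kappa+\tfrac12\varrho-\tfrac32\eta\kappa\big)U+\big(\tfrac12+2\eta\kappa\big)Z\Big\}.
\end{aligned}$$
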